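\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\rm(\roman{enumi})}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OOO}{\mathcal O}
\newcommand{\EEE}{\mathcal E}
\newcommand{\FFF}{\mathcal F}
\newcommand{\NNN}{\mathcal N}
\newcommand{\QQQ}{\mathcal Q}
\newcommand{\SSS}{\mathcal S}
\newcommand{\TTT}{\mathcal T}
\newcommand{\VVV}{\mathcal V}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ld}{\operatorname{ld}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
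\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{setup}[equation]{Assumption}
\newtheorem{para}[equation]{}

\title[On the degree of polarized threefolds]
{On the degree of polarized threefolds with pseudo-effective adjoint divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a nef and big Cartier divisor on a threefold $X$ with canonical
singularities such that $K_X+L$ is pseudo-effective. We prove the sharp bound
$L^3\le 36\bigl(\chi(\OOO_X)+h^0(K_X+L)\bigr)$. Prokhorov's bound
$-K_X^3\le 72$ is the case $L=-K_X$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the degree of a threefold whose hyperplane
sections are not ruled. For K3 sections the optimal bound was predicted by Fano
and Iskovskikh and established by Prokhorov:

\begin{theorem}[{\cite[Theorem 1.5]{Pr}}]
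\label{th-Pr}
The degree $-K_V^3$ of a Gorenstein canonical Fano threefold $V$ is at most
$72$. It equals $72$ only for $\PP(1,1,1,3)$ and $\PP(1,1,4,6)$.
\end{theorem}

Later work has kept the anti-canonical polarization. Karzhemanov \cite{Kar}
classified these threefolds in degrees greater than $64$. The Gorenstein
assumption was removed from the inequality by Jiang, Liu and Liu \cite{JLL} for
$\QQ$-factorial threefolds of Picard number one, and by Jiang, Zhang and Zou
\cite{JZZ} in general. Bie and Yu \cite{BY} found the sharp bound for
$\QQ$-factorial Gorenstein canonical Fano fourfolds of Picard number one.

For surfaces, however, the bound $K^2\le 9$ is only the genus one case of a
general inequality. A smooth curve $C$ of genus $g\ge1$ on a smooth surface has
$C^2\le 4g+5$, unless it is birationally a section of a ruling \cite{Ha}. In
dimension three we are aware of a sharp inequality of this kind only for toric
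varieties. There it is the three-dimensional case of the Zaks--Perles--Wills
conjecture, whose proof was recently completed by Liu, Tang, Tao and Zhang:

\begin{theorem}[\cite{Kas} for $k=1$, \cite{BK} for $k=2$, \cite{LTTZ} for $k\ge3$]
\label{th-toric}
A three-dimensional lattice polytope with $k\ge1$ interior lattice points has
volume at most $6(k+1)$.
\end{theorem}

We show that both theorems are instances of one inequality. Let $X$ be a
projective threefold with canonical singularities and let $L$ be a nef and big
Cartier divisor on $X$. Put
\begin{equation}
\label{eq-chi}
\chi(X,L):=\chi(\OOO_X)-\chi(\OOO_X(-L))=\chi(\OOO_X)+h^0(K_X+L).
\end{equation}
The second equality follows from duality and Kawamata--Viehweg vanishing. If
$S\in|L|$, then $\chi(X,L)=\chi(\OOO_S)$, but we never assume that $L$ has
sections.

\begin{example}
\label{ex-main}
Let $\NNN$ be a line bundle of degree $\chi\ge1$ on a smooth curve $Z$ of genus
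$g$, where $(\chi,g)\ne(1,0)$. Consider the $\PP(1,2,3)$-bundle
\[
f\colon X=\Proj_Z\Sym(\NNN\oplus\OOO_Z\oplus\OOO_Z)\longrightarrow Z,
\]
where the summands have weights $1$, $2$, $3$. The divisor $L=\OOO_X(6)$ is nef
and Cartier, and $K_X+L=f^*(K_Z+\NNN)$ is nef. Here $L^3=36\chi$ and
$\chi(X,L)=\chi$. For $g=0$, the system $|L|$ maps $X$ birationally onto
$\PP(1,1,2\chi,3\chi)$.
\end{example}

Our main theorem says that these examples are extremal.

\begin{theorem}
\label{th-main}
Let $X$ be a projective threefold with canonical singularities and let $L$ be a
nef and big Cartier divisor on $X$ such that $K_X+L$ is pseudo-effective. Put
$\chi=\chi(X,L)$. Then
\[
L^3\le 36\chi .
\]
If equality holds, then one of the following occurs:
\begin{enumerate}
\item
$h^1(\OOO_X)=0$, $\chi\ge2$, and $L$ is the pull-back under a birational
morphism of $\OOO(6\chi)$ on $\PP(1,1,2\chi,3\chi)$ or, when $\chi=2$, of
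$\OOO(6)$ on $\PP(1,1,1,3)$;
\item
$h^1(\OOO_X)>0$, the threefold $X$ is fibered over a curve of genus
$h^1(\OOO_X)$, and on a general fiber $L$ is the pull-back of $\OOO(6)$ under a
birational morphism to $\PP(1,2,3)$.
\end{enumerate}
\end{theorem}

For $L=-K_X$ we have $\chi=2$, and the statement becomes Theorem~\ref{th-Pr}.
We use that theorem for the case where $K_X+L$ has Iitaka dimension zero.
Theorem~\ref{th-toric} is not used. It follows by taking for $X$ a resolution
of the toric variety of the polytope: then $\chi=k+1$ and $L^3$ is six times
the volume.

The next consequence extends the bounds of \cite[Corollaries 1.6, 1.7]{Pr} from
K3 and Enriques surfaces to all surfaces of non-negative Kodaira dimension. No
assumption is made on the singularities.

\begin{corollary}
\label{cor-proj}
Let $V\subset\PP^n$ be an irreducible threefold and let $S$ be a resolution of
its general hyperplane section. Assume that $S$ is not birationally ruled. If
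$\deg V>36\chi(\OOO_S)$, in particular if $\deg V>36(p_g(S)+1)$, then $V$ is
swept out by lines.
\end{corollary}

To see this, let $L$ be the hyperplane class on a resolution $X$ of $V$. By
Theorem~\ref{th-main}, $K_X+L$ is not pseudo-effective. So the program of
Lemma~\ref{lemma-mmp} ends with a Mori fiber space $X'\to Z$ on whose fibers
$K_{X'}+L'$ is negative. The transform of $S$ belongs to $|L'|$. If
$\dim Z\le1$, then by adjunction $S$ is birational to a smooth surface covered
by $K$-negative curves, hence ruled. Thus a general fiber $C$ is a curve with
$L'\cdot C<2$. Its transform on $X$ satisfies $0<L\cdot C\le L'\cdot C$, so its
image on $V$ is a line.

\begin{remark}
In Theorem~\ref{th-main} one cannot allow $L$ to be a $\QQ$-Cartier Weil
divisor. Let $F$ be the cubic surface $xyz=w^3$ and let $\eta$ be the
difference of two lines on it, a class of order three. On $X=F\times\PP^1$ take
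$L=\mathrm{pr}_1^*(\eta-K_F)+\mathrm{pr}_2^*\OOO(m)$ with $m\ge2$. Then $K_X+L$
is nef and $\chi(X,L)=1$, while $L^3=9m$. We do not know whether the bound
holds for Weil divisors under the stronger assumption $h^0(K_X+L)>0$. The case
$L=-K_X$ of this question is the theorem of \cite{JZZ}, which ours does not
contain.
\end{remark}

\begin{para}
The plan of the proof can be seen on a smooth surface. If $K+L$ is
pseudo-effective, then $A=K+L$ becomes nef after contracting some $L$-trivial
$(-1)$-curves. Writing $2g-2=A\cdot L$, we have
\[
L^2=K^2+4g-4-A^2 .
\]
On a birationally ruled surface $K^2\le9$, whence $L^2\le4g+5$. On any other
surface $K\cdot L\ge0$, whence $L^2\le 2g-2$.
\end{para}

In dimension three we can again make $A=K_X+L$ nef. It then defines a
contraction $X\to Z$, and we argue according to $\dim Z$. If $Z$ is a curve,
the degree is controlled by the stability threshold of a fiber. If
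$\dim Z\ge2$, the role of $K^2$ is played by $(c_1^2-2c_2)\cdot L$, which we
estimate through the Harder--Narasimhan filtration of the tangent sheaf.

Such estimates go back to Kawamata \cite{Kaw} and are central in \cite{JLL}.
Closest to our setting is H\"oring's proof of the non-vanishing of
$H^0(K_X+L)$ on threefolds \cite{Ho}, which combines Riemann--Roch with generic
nefness of twisted cotangent sheaves. To reach the constant $36$ we need two
further tools: a bound for the slopes in terms of the degree of a leaf
(Lemma~\ref{lemma-jets}), and an inequality in which the negative slopes do not
appear (Proposition~\ref{prop-chern}).

\section{Conventions and auxiliary results}

The ground field is $\CC$, and the terminology of the minimal model program is
that of \cite{KM}. Pull-backs of $L$ are again denoted by $L$.

\subsection*{The intersection form}
Let $Y$ be a smooth projective threefold with a nef and big divisor $L$. Put
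\[
(D,D'):=D\cdot D'\cdot L,\qquad q(D):=(D,D).
\]
This form is a limit of forms of signature $(1,\rho(Y)-1)$, and $q(L)>0$. Hence
the Hodge index theorem holds in the following form.

\begin{lemma}
\label{lemma-hodge}
Assume that $q(H)\ge0$ and $(H,L)>0$. If $(D,H)=0$, then $q(D)\le0$. For every
$D$ we have $q(D)\,q(H)\le(D,H)^2$.
\end{lemma}

\subsection*{Slopes and foliations}
Let $H$ be a nef and big $\RR$-divisor on $Y$. The \emph{$H$-degree} of a sheaf
$\EEE$ is $(c_1(\EEE),H)$, its degree on the movable class $H\cdot L$. For the
corresponding slope, Harder--Narasimhan filtrations exist and reflexive tensor
products of semistable sheaves are semistable \cite{GKP}. The number
\[
c(\EEE):=\bigl(c_1(\EEE)^2-2c_2(\EEE)\bigr)\cdot L
\]
is additive in exact sequences. If $H$ is rational and $\EEE$ is torsion free
and $H$-semistable, then Bogomolov's inequality \cite[Theorem 3.2]{La} reads
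\begin{equation}
\label{eq-bog}
c(\EEE)\le q(c_1(\EEE))/\rk\EEE .
\end{equation}

\begin{theorem}[Campana--P\u aun]
\label{th-CP}
Let $\FFF\ne0$ be a term of the Harder--Narasimhan filtration of $\TTT_Y$ with
respect to $H$. Assume that all Harder--Narasimhan slopes of $\FFF$ are
positive.
\begin{enumerate}
\item
There are a birational morphism $\tilde Y\to Y$ and a fibration
$p\colon\tilde Y\to B$ of smooth projective varieties such that generically
$\FFF=\ker dp$. A general fiber $\tilde F$ is rationally connected.
\item
If $t\ge0$ and $K_{\tilde F}+tL$ is pseudo-effective, then $tL-c_1(\FFF)$ is
pseudo-effective on $Y$.
\end{enumerate}
\end{theorem}

Here $\FFF$ is closed under the Lie bracket for slope reasons, so (i) is
\cite[Theorem 1.1]{CP2}. Part (ii) is the limit, as $\varepsilon\to0$, of
\cite[Theorem 2.11]{CP1} (see also \cite[\S3]{CP2}), applied to a general
boundary in the class $tL+\varepsilon H_0$ with $H_0$ ample on $\tilde Y$. We
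call $\tilde F$ a \emph{general leaf}.

\subsection*{The stability threshold}
Let $F$ be a smooth weak del Pezzo surface of degree $k=K_F^2$. Let $v$ be a
nontrivial real valuation of finite log discrepancy $\ld(v)$. Denote by
$\vol_F(v,t)$ the volume of the graded series
$\{s\in H^0(-mK_F)\mid v(s)\ge mt\}$, and put
\[
S(v):=\frac1k\int_0^\infty\vol_F(v,t)\,dt,\qquad
\delta(F):=\inf_v\frac{\ld(v)}{S(v)} .
\]

\begin{theorem}
\label{th-delta}
\begin{enumerate}
\item
The infimum is attained.
\item
Let $0<c<\delta(F)$. For $m\gg0$ and every basis $s_1,\dots,s_N$ of
$H^0(-mK_F)$, the pair $\bigl(F,\frac{c}{mN}\sum\operatorname{div}s_i\bigr)$ is
klt.
\item
If $F$ is toric, then $1/\delta(F)$ is the largest lattice distance from the
barycenter of the polygon of $-K_F$ to an edge.
\item
Let $x$ be a point of a smooth curve $\ell\subset F$, and let $(b_1,b_2)$ be
the barycenter of the Okounkov polygon of $-K_F$ for the flag $x\in\ell$. If
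the center of $v$ contains $x$, then $S(v)\le\max(b_1,b_2)\ld(v)$.
\end{enumerate}
\end{theorem}

Parts (i)--(iii) are \cite[Theorems A, C, E, F and \S7]{BJ}, applied to the
anti-canonical model of $F$. Part (iv) is the surface case of
\cite[Theorem 3.2]{AZ}.

\section{Construction of a model with nef adjoint divisor}

\begin{lemma}[cf. {\cite[Lemma 3.4]{Pr}}]
\label{lemma-mmp}
Let $X$ be a projective $\QQ$-factorial terminal threefold and let $L$ be a nef
and big Cartier divisor. The $(K_X+L)$-minimal model program terminates. Its
steps $(X,L)\dashrightarrow(X',L')$ preserve these assumptions and the numbers
$h^i(\OOO_X)$ and $\chi(X,L)$. On a common resolution $L'-L$ is effective, and
if it is nonzero, then $L'^3>L^3$.
\end{lemma}

\begin{proof}
Since $L$ is nef, a $(K_X+L)$-negative extremal ray $R$ is $K_X$-negative. So
each step is a step of the ordinary program. This gives termination and the
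assertions on the singularities and on $h^i(\OOO_X)$. A $(K_X+L)$-negative step
does not change $h^0(K_X+L)$.

Let $\varphi$ be the contraction of $R$, and assume that it is birational. If
$L\cdot R=0$, then $L$ is the pull-back of a Cartier divisor under $\varphi$,
so $L'=L$ on a common resolution.

Let $L\cdot R>0$. Adding to $L$ the pull-back of a sufficiently ample divisor,
we get an ample Cartier divisor $L_1$ with $(K_X+L_1)\cdot R<0$. By
\cite[Theorem 1.1]{AT}, a birational extremal contraction with this property is
a weighted blowup of a smooth point. Hence $L'$ is Cartier and
$\varphi^*L'=L+bE$, where $E$ is the exceptional divisor and $b>0$. Since
$\varphi(E)$ is a point, $L'$ is nef. Finally, $L'^3=L^3+b^3E^3>L^3$.
\end{proof}

Apply the lemma to a resolution of the threefold in Theorem~\ref{th-main}. It
suffices to prove the theorem for the resulting pair. For the inequality this
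is clear. If equality holds for the original pair, then no step increases the
degree, so the two polarizations agree on a common resolution. Therefore (i)
and (ii) carry over. In (ii) we use that a rational map from a variety with
rational singularities to a curve of positive genus is a morphism.

\begin{setup}
\label{setup}
From now on $X$ is $\QQ$-factorial and terminal, and $A:=K_X+L$ is nef. By the
base point free theorem, a multiple of $A$ defines a contraction
$f\colon X\to Z$.

Let $Y\to X$ be a resolution which is an isomorphism over the smooth locus. Its
exceptional divisors are mapped to points, so they lie in the kernel of
$(\ ,\ )$. Modulo this kernel, the pull-back of a Weil divisor equals its
proper transform, and $A=K_Y+L$. In particular, the form takes integer values
on Weil divisors on $X$. Put
\[
d:=L^3,\qquad a:=q(A),\qquad \chi:=\chi(X,L).
\]
Then $a$ is a non-negative integer, and $a\ge1$ if $\dim Z\ge2$.
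\end{setup}

\section{Slopes of the tangent sheaf}

Consider the Harder--Narasimhan filtration of $\TTT_Y$ with respect to $H=L$.
Let $\xi_1,\xi_2,\xi_3$ be the classes $c_1/\rk$ of its successive quotients,
each repeated according to the rank. Put
\[
\mu_i:=(\xi_i,L)/d,\qquad \mu_i^+:=\max(\mu_i,0),\qquad
\sigma:=\sum(\mu_i^+)^2 .
\]
Thus $\mu_1\ge\mu_2\ge\mu_3$ and, modulo the kernel of the form,
\begin{equation}
\label{eq-sum}
\xi_1+\xi_2+\xi_3=L-A,\qquad \mu_1+\mu_2+\mu_3=1-(A,L)/d .
\end{equation}
On a general leaf, $K_{\tilde F}+L$ is the restriction of $K_{\tilde Y}+L$. So
it is pseudo-effective, and it is big if $\dim Z=3$. In particular,
Theorem~\ref{th-CP}(ii) always applies with $t=1$.

The following lemma is a relative version of the jet estimate in
\cite[\S3]{BY}, where the method is attributed to Lyu and Zhang.

\begin{lemma}
\label{lemma-jets}
Let $\FFF$ be a term of the filtration of rank $j\in\{1,2\}$ with $\mu_j>0$.
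Let $k=L^j\cdot\tilde F$ be the degree of a general leaf. Then
$k\,\mu_1\cdots\mu_j\le1$.
\end{lemma}

\begin{proof}
By flattening, we can choose $p\colon\tilde Y\to B$ so that every divisor whose
image in $B$ has codimension two is exceptional over $Y$. Put
$M:=p_*(L^{j+1})$. We first show that
\begin{equation}
\label{eq-M}
p^*M\cdot L^2\ge kd .
\end{equation}
If $j=2$, then $\deg M=d$ and equality holds. If $j=1$, then $M$ is a nef class
on the surface $B$, with $(p^*M,L)=M^2$ and $q(p^*M)=kM^2$. Since $L$ is big,
$L-p^*H_B$ is $\QQ$-effective for some ample $\QQ$-divisor $H_B$. Hence
$M^2\ge kM\cdot H_B\ge k^2H_B^2>0$, and \eqref{eq-M} follows from
Lemma~\ref{lemma-hodge}.

Let $L_1$ be an ample $\QQ$-divisor on $\tilde Y$ close to $L$. For $m$ large
and divisible put $\VVV:=p_*\OOO(mL_1)$ and $N:=\rk\VVV$. By Serre vanishing
and Riemann--Roch,
\[
N=\frac{m^j}{j!}\,L_1^j\cdot\tilde F+O(m^{j-1}),\qquad
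c_1(\VVV)=\frac{m^{j+1}}{(j+1)!}\,p_*(L_1^{j+1})+O(m^j).
\]
There is an open set $U\subset Y$, with complement of codimension at least two,
over which $\tilde Y\to Y$ is an isomorphism, $p^*\VVV$ is locally free, and
$\FFF$ is a subbundle. Degrees can be computed on $U$.

Filter $p^*\VVV|_U$ by the order of vanishing along the leaves, that is, by the
kernels of the maps to the bundles of leafwise jets of $\OOO(mL_1)$. These maps
are well defined because functions on $B$ are constant on the leaves. The
filtration ends with zero because $\tilde F$ is irreducible. Its $i$-th
quotient embeds in $\Sym^i\FFF^\vee\otimes\OOO(mL_1)$. The Harder--Narasimhan
slopes of this sheaf are
\[
mL_1\cdot L^2-d\,(\alpha_1\mu_1+\dots+\alpha_j\mu_j),
\qquad \alpha\in\ZZ_{\ge0}^j,\quad |\alpha|=i .
\]
The degree of a subsheaf of rank $r$ is at most the sum of the $r$ largest
slopes. Therefore
\[
p^*c_1(\VVV)\cdot L^2\le Nm\,L_1\cdot L^2-d\,W(N),
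\]
where $W(N)$ is the sum of the $N$ smallest values of $\sum\alpha_l\mu_l$ on
$\ZZ_{\ge0}^j$, counted with multiplicity. Counting lattice points in a simplex
gives
\[
W(N)\sim\frac{j}{j+1}\,N\,(j!\,N\mu_1\cdots\mu_j)^{1/j}.
\]
Divide by $Nmd$, let $m\to\infty$, and then let $L_1\to L$. Using \eqref{eq-M}
we obtain
\[
\frac1{j+1}\le 1-\frac{j}{j+1}\,(k\mu_1\cdots\mu_j)^{1/j}. \qedhere
\]
\end{proof}

\begin{corollary}
\label{cor-half}
We have $\sum\mu_i^+\le1$ and $\sigma\le\mu_1^+\le\frac12$.
\end{corollary}

\begin{proof}
The first inequality follows from Theorem~\ref{th-CP}(ii). It implies
$\sigma\le\mu_1^+$, and also $\mu_1\le\frac12$ if $\mu_1=\mu_2$. If
$\mu_1>\mu_2$ and $\mu_1>0$, then the leaves of the first term are rational
curves. Their degree $k$ is at least $2$, because $K_{\tilde F}+L$ is
pseudo-effective. Now apply Lemma~\ref{lemma-jets}.
\end{proof}

\begin{proposition}
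\label{prop-chern}
The following inequalities hold:
\begin{align}
\label{eq-first}
24\chi&\ge 3a+d-q(\xi_1)-q(\xi_2)-q(\xi_3),\\
\label{eq-second}
24\chi&\ge 2a+(1-\sigma)d .
\end{align}
In particular, $\chi\ge1$.
\end{proposition}

\begin{proof}
Riemann--Roch on $Y$ gives
\[
24\chi=4L^3+6K_Y\cdot L^2+2(K_Y^2+c_2(Y))\cdot L=3a+d-c(\TTT_Y).
\]
So \eqref{eq-first} follows from \eqref{eq-bog}.

Let $\TTT_+\subset\TTT_Y$ be the largest term of the filtration all of whose
slopes are positive (possibly zero), and let $\QQQ:=\TTT_Y/\TTT_+$. By
\eqref{eq-bog} and Lemma~\ref{lemma-hodge}, $c(\TTT_+)\le\sigma d$. It remains
to prove that $c(\QQQ)\le a$.

Fix a rational $\varepsilon>0$, and put $H:=A+\varepsilon L$ and
$H_t:=(1-t)L+tH$. We claim that $\QQQ$ has a torsion free quotient $\QQQ'$,
possibly zero, which has no subsheaf of positive $H$-degree and satisfies
$c(\QQQ)\le c(\QQQ')$. We prove this by induction on the rank, for any torsion
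free sheaf $\QQQ$ whose maximal $H_t$-slope $m(t)$ is non-positive at some
rational $t_0\in[0,1]$.

The function $m$ is a supremum of affine functions and is finite on $[0,1]$, so
it is continuous. If $m(1)\le0$, take $\QQQ'=\QQQ$. Otherwise let $t\ge t_0$ be
the first zero of $m$, and let $\SSS$ be the maximal $H_t$-destabilizing
subsheaf. It is semistable of $H_t$-degree zero. Either $t=t_0$, or $\SSS$ has
negative $H_{t_0}$-degree. In both cases $t$ is rational. So $c(\SSS)\le0$ by
\eqref{eq-bog} and Lemma~\ref{lemma-hodge}, and the inductive hypothesis applies
to $\QQQ/\SSS$ and $t$. This proves the claim.

All Harder--Narasimhan $H$-slopes of $\QQQ'$ are non-positive. Hence
\eqref{eq-bog} and Lemma~\ref{lemma-hodge} give
\[
c(\QQQ')\le(c_1(\QQQ'),H)^2/q(H).
\]
The $H$-degree of the kernel of $\TTT_Y\to\QQQ'$ is at most the sum of the
positive $H$-slopes of $\TTT_Y$, counted with multiplicity. By
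Theorem~\ref{th-CP}(ii) this sum is at most $(L,H)$. Since $c_1(\TTT_Y)=L-A$,
\[
0\le-(c_1(\QQQ'),H)\le(A,H)\le q(H).
\]
Thus $c(\QQQ)\le q(A+\varepsilon L)$, and we let $\varepsilon\to0$.
\end{proof}

\begin{corollary}
\label{cor-excess}
If $\dim Z\ge2$ and $d\ge36\chi$, then $\bigl(\sigma-\frac13\bigr)d\ge2a\ge2$.
\end{corollary}

\section{Case: $\dim Z=0$}

\begin{proposition}
\label{prop-point}
Theorem~\ref{th-main} holds if $Z$ is a point.
\end{proposition}

\begin{proof}
Here $-K_X$ is nef and big, so $h^i(\OOO_X)=0$ for $i>0$. The class $A$ has
finite order $r$. If $r=1$, then $L\sim-K_X$ and $\chi=2$, and we apply
Theorem~\ref{th-Pr} to the anti-canonical model.

Let $r\ge2$, so that $\chi=1$. As in \cite[Corollary 1.7]{Pr}, consider the
cyclic cover $X'\to X$ defined by $A$. It is \'etale outside finitely many
points, and $X'$ is terminal with $-K_{X'}\sim L$. So $rd\le72$ and $d\le36$.

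It remains to exclude $d=36$ (cf.\ \cite{Pr2}). In this case $r=2$, and the
anti-canonical model $V'$ of $X'$ is one of the two spaces of
Theorem~\ref{th-Pr}. The crepant morphism $X'\to V'$ is an isomorphism over the
smooth locus of $V'$, so the covering involution $\iota$ has only isolated
fixed points there. Choose weighted coordinates on which $\iota$ acts by signs.
Two coordinates of weight one with the same sign would give a fixed line in the
smooth locus. Hence $V'=\PP(1,1,4,6)$, with coordinates $u,v,x,y$, and we may
assume that $u$ is invariant. Since the fixed point $(1:0:0:0)$ is isolated,
$\iota^*x=-x$.

By the base point free theorem, $L$ descends to a Cartier divisor on
$V'/\iota$. So $\iota$ acts by the same sign on the fibers of $\OOO(12)$ at all
fixed points. But at $(1:0:0:0)$ and $(0:0:1:0)$ these fibers are generated by
$u^{12}$ and $x^3$, which have opposite signs. This is a contradiction.
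\end{proof}

\section{Case: $\dim Z=1$}

Let $Z$ be a curve of genus $g$. A general fiber $F$ of $f$ is a smooth weak
del Pezzo surface, and $L|_F\sim-K_F$. Write $f_*\OOO_X(A)=\omega_Z\otimes\NNN$,
where $\NNN$ is a line bundle. By relative Kawamata--Viehweg vanishing, the
higher direct images of $\OOO_X(A)$ and of $\OOO_X(mL)$, $m\ge0$, are zero.
Hence $h^1(\OOO_X)=g$ and, by \eqref{eq-chi}, $\deg\NNN=\chi$.

For a smooth weak del Pezzo surface $F$ of degree $k$ put
\[
I(F):=\frac{3k}{\delta(F)}=\max_v\frac3{\ld(v)}\int_0^\infty\vol_F(v,t)\,dt .
\]
In the next lemma we use bases adapted to a Harder--Narasimhan filtration, as
in \cite{CoP}.

\begin{lemma}
\label{lemma-fibration}
For a general fiber $F$ we have $d\le\chi\cdot\max(3k,I(F))$.
\end{lemma}

\begin{proof}
The bundle $\VVV=f_*\OOO_X(mL)$ has rank $N=km^2/2+O(m)$ and degree
$dm^3/6+O(m^2)$. Let $\lambda_1,\dots,\lambda_N$ be its Harder--Narasimhan
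slopes, and choose a basis $s_1,\dots,s_N$ of its fiber $H^0(-mK_F)$ adapted to
the filtration. A bundle on $Z$ whose slopes are all at least $2g$ is globally
generated. So $s_i$ extends to a section of $mL-t_iF$, where
$t_i=\lfloor\lambda_i\rfloor-2g$. Let $D$ be the sum of the divisors of these
sections, divided by $mN$. Then $D\equiv L-tF$, where
\[
t=\frac{1}{mN}\sum t_i\longrightarrow\frac{d}{3k}\qquad(m\to\infty).
\]

Take a rational $c$ with $0<c<\min(1,\delta(F))$ and let $m\gg0$. By
Theorem~\ref{th-delta}(ii) and inversion of adjunction, the multiplier ideal
$\mathcal J(cD)$ on $Y$ is trivial near $F$. So the direct image of
$\SSS:=\OOO_Y(K_Y+L)\otimes\mathcal J(cD)$ on $Z$ is $\omega_Z\otimes\NNN'$ for
some line bundle $\NNN'\subset\NNN$.

Suppose that $ct\ge\deg\NNN'$. Then
\[
L-f^*\NNN'-cD\equiv(1-c)L+(ct-\deg\NNN')F
\]
is nef and big, and $H^1(Y,\SSS\otimes f^*\NNN'^{-1})=0$ by Nadel vanishing.
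This is impossible, since the group contains $H^1(Z,\omega_Z)$. Hence
$ct<\deg\NNN'\le\chi$, and we pass to the limit.
\end{proof}

Let $F_0$ be the minimal resolution of $\PP(1,2,3)$. Stability thresholds of Du
Val del Pezzo surfaces have been computed case by case by Denisova (see
\cite{De} and its sequels). The estimate that we need has a short direct proof.

\begin{lemma}
\label{lemma-dP}
For every smooth weak del Pezzo surface $F$ we have $I(F)\le36$, with equality
only for $F\simeq F_0$.
\end{lemma}

\begin{proof}
We use descending induction on $k$. Let $v$ be a valuation computing $I(F)$.
Suppose that some $(-1)$-curve does not contain the center of $v$, and let
$F\to F'$ be its contraction. Then $\ld(v)$ does not change, and
$\vol_F(v,t)\le\vol_{F'}(v,t)$, with strict inequality for small $t$. So
$I(F)<I(F')\le36$. Thus we may assume that every $(-1)$-curve contains the
center of $v$. In particular, any two of them meet.

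\emph{Case $k\ge6$.}
If $k\ge8$, then $F$ is $\PP^2$, $\FF_0$, $\FF_1$ or $\FF_2$. By
Theorem~\ref{th-delta}(iii), $I(F)$ is $27$, $24$, $28$ or $32$, respectively.
If $k=7$ or $6$, then $F$ is the blowup of $\PP^2$ in two or three points. They
form a single chain of infinitely near points, since there are no disjoint
$(-1)$-curves. For $k=6$ they are also collinear, since otherwise the line
through the first two gives a $(-1)$-curve disjoint from the last exceptional
curve. So $F$ is toric, with the following data:
\[
\begin{array}{c|c|c|c}
k&\text{vertices of the polygon}&\text{barycenter}&I(F)\\ \hline
7&(0,0),\ (3,0),\ (2,1),\ (0,2)&(23/21,\ 5/7)&31\\
6&(0,0),\ (3,0),\ (0,2)&(1,\ 2/3)&36
\end{array}
\]
The last surface is $F_0$.

\emph{Case $k\le5$.}
Take a $(-1)$-curve $\ell$ and a point $x\in\ell$ in the center of $v$. Let
$-K_F-t\ell=P_t+N_t$, $0\le t\le T$, be the Zariski decomposition, where $T$ is
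the pseudo-effective threshold. By \cite[Theorem 6.4]{LM}, the Okounkov polygon
of the flag $x\in\ell$ is given by $n(t)\le y\le n(t)+h(t)$, where
\[
h(t)=P_t\cdot\ell,\qquad
n(t)=\operatorname{ord}_x(N_t|_\ell)\le N_t\cdot\ell=1+t-h(t).
\]
The function $h$ is concave, $h(0)=1$, and $\int_0^T h\,dt=k/2$. In particular,
$T\le k$.

The convex region $0\le y\le h(t)$ has barycenter $(b_1,b)$, where
$b=\frac1k\int_0^Th^2dt$. Its height is at least $1$, so $b\ge\frac13$. Extend
$h$ by zero to $[0,k]$. The function $h(t)-(1-t/k)$ has integral zero, and by
concavity it is first non-negative and then non-positive. Therefore
\[
b_1=\frac2k\int_0^k t\,h(t)\,dt\le\frac2k\int_0^kt\Bigl(1-\frac tk\Bigr)dt=\frac k3 .
\]
Further,
\[
b_2=\frac2k\int_0^Th\Bigl(n+\frac h2\Bigr)dt\le1+b_1-b\le\frac{k+2}3 .
\]
By Theorem~\ref{th-delta}(iv), $I(F)\le k(k+2)\le35$.
\end{proof}

Since $3k\le27$, the two lemmas give $d\le36\chi$. In the case of equality a
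general fiber is $F_0$. For $g>0$ this is assertion (ii) of
Theorem~\ref{th-main}. The following proposition completes the case $\dim Z=1$.

\begin{proposition}
\label{prop-equality}
If $g=0$ and $d=36\chi$, then $L$ is the pull-back of $\OOO(6\chi)$ under a
birational morphism $X\to\PP(1,1,2\chi,3\chi)$.
\end{proposition}

\begin{proof}
\emph{Step 1.}
The negative curves on $F_0$ form a chain $\ell_1,\ell,\ell_2,\ell_3$ with
$\ell^2=-1$ and $\ell_i^2=-2$, and
$-K_{F_0}\sim6\ell+3\ell_1+4\ell_2+2\ell_3$. The chain has no symmetries, so
these curves sweep out distinct prime divisors $D_1,D,D_2,D_3$ on $X$. Put
\[
D^*:=D+\tfrac12D_1+\tfrac23D_2+\tfrac13D_3 .
\]
Then $L\sim6D^*+G$, where $G$ is supported in fibers.

By the definition of $\NNN$ we have $A\sim(\chi-2)F+R$, where $R$ is effective,
is supported in fibers, and contains no whole fiber $f^*z$. Since a multiple of
$A$ comes from $Z$, we get $R=\sum\theta_zf^*z$ with $0\le\theta_z<1$. The
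divisor $\theta_zf^*z$ is integral and $(F,D)=1$, so $\theta_z$ is an integer.
Thus $A\sim(\chi-2)F$, and $\chi\ge3$.

The divisor $L$ is semiample over $Z$ and defines a crepant contraction
$\psi\colon X\to\bar X$ over $Z$. A general fiber of $\bar X\to Z$ is
$\PP(1,2,3)$. Each $\psi(D_i)$ is a curve, so the cycle $D_i\cdot L$ is
numerically a multiple of $\ell_i$. Hence $(L,D_i)=(D^*,D_i)=0$.

\emph{Step 2.}
Put $h:=(L,D)\ge0$. A resolution of $D$ is fibered by rational curves of
$L$-degree one. Contracting $L$-trivial $(-1)$-curves in the fibers, we obtain
a $\PP^1$-bundle $\Sigma$ to which $L$ descends. On $\Sigma$ we have $L^2=h$
and $K_\Sigma\cdot L=-h-2$. The conductor of $D$ is effective and $L$ is nef,
so adjunction gives
\[
\chi-2-h+q(D)=(K_X+D,D)\ge-h-2 .
\]
Thus $q(D)\ge-\chi$. The intersections $D\cap D_1$ and $D\cap D_2$ contain
distinct sections $C_1$ and $C_2$ of $f$. On $\Sigma$ we have
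$0\le C_1\cdot C_2=L\cdot C_1+L\cdot C_2-h$. Therefore
\[
q(D^*)=(D^*,D)\ge q(D)+\tfrac12(L\cdot C_1+L\cdot C_2)\ge\tfrac12h-\chi,
\]
and $q(G)=d-12h+36q(D^*)\ge6h$. But $(G,F)=0$, so $q(G)\le0$. Hence
$h=q(G)=0$.

For $b\gg0$ the divisor $L+bF$ is the pull-back of an ample divisor on
$\bar X$. Let $S$ be a general member of a large multiple of it. Then
$(G|_S)^2=0$, so by Zariski's lemma $G|_S$ is a rational combination of fibers.
The same is then true of $\psi_*G$. Put $\bar D:=\psi(D)$. Intersecting with
$L^2$ to find the coefficient of $F$, we obtain on $\bar X$
\[
L\sim_\QQ6H,\qquad\text{where}\quad H:=\bar D+\chi F .
\]
In particular, $\bar D$ is $\QQ$-Cartier and $H$ is nef and big.

\emph{Step 3.}
Put $\Delta:=(1-1/\chi)\bar D$. The pair $(\bar X,\Delta)$ is klt over the
generic point of $Z$. For $j\ge1$ the divisor
\[
N_j:=jH-F-K_{\bar X}-\Delta\sim_\QQ(j+5+1/\chi)H
\]
is nef and big. Let $\rho\colon W\to\bar X$ be a log resolution, and let
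$\VVV_j$ be the direct image of $\OOO_W(K_W+\lceil\rho^*N_j\rceil)$ on
$Z=\PP^1$. It is a subsheaf of full rank in the direct image of
$\OOO_{\bar X}(jH-F)$. By Kawamata--Viehweg vanishing $H^1(\VVV_j)=0$, so
$\VVV_j(1)$ is globally generated. Hence the restriction to a general fiber
\[
H^0(\bar X,jH)\longrightarrow H^0(\PP(1,2,3),\OOO(j))
\]
is surjective.

Lift the coordinates of weights $2$ and $3$ to sections $x$ of $2H$ and $y$ of
$3H$. Let $w$ be the equation of $\bar D$, and let $u,v$ be a basis of
$H^0(\bar X,F)$. The sections $x$, $y$ and $wu^iv^{\chi-i}$, $0\le i\le\chi$,
define a birational map $\phi\colon\bar X\dashrightarrow\PP(1,1,2\chi,3\chi)$.
On a common resolution $L\sim_\QQ\phi^*\OOO(6\chi)+E$ with $E\ge0$. Both $L$
and $\OOO(6\chi)$ have volume $36\chi$. Subtracting a nonzero effective divisor
from a nef and big one decreases the volume \cite[Theorem A]{FKL}, so $E=0$.
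The resolution is rational, so its Picard group has no torsion. Thus
$L\sim\phi^*\OOO(6\chi)$, which proves the assertion.
\end{proof}

\section{Case: $\dim Z=2$}

\begin{proposition}
\label{prop-surface}
If $\dim Z=2$, then $d<36\chi$.
\end{proposition}

There is not much room here: a resolution of $\PP(1,1,2,5)$ with $L=\OOO(10)$
has $d=100$ and $\chi=3$.

Suppose throughout this section that $d\ge36\chi$. A general fiber $C$ of $f$
is a rational curve with $L\cdot C=2$. By Corollaries~\ref{cor-half}
and~\ref{cor-excess} we have $\mu_1\le\frac12$ and $\sigma>\frac13$, so
$\mu_2>0$.

\begin{lemma}
\label{lemma-noether}
We have $3a\ge\chi$ and $\mu_1+\mu_2+\mu_3<\frac{11}{12}$.
\end{lemma}

\begin{proof}
Since $\mu_2>0$, Theorem~\ref{th-CP}(i) gives a fibration with rationally
connected fibers over a base of dimension at most one. So $\chi(\OOO_X)\le1$
and $n:=h^0(A)\ge\chi-1$.

We claim that $a\ge n-1$. Assume that $n\ge2$, and let $M$ be the moving part
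of $|A|$ on a resolution where it is base point free. Since $A$ and $M$ are
nef, $a\ge(A,M)\ge q(M)$ and $M\cdot C=0$. If the image of $|M|$ is a surface,
then $n\ge3$ and this surface has degree at least $n-2$. Hence
$q(M)\ge2(n-2)\ge n-1$. If the image is a curve, then $M\equiv bG$, where
$b\ge n-1$ and $G$ is a fiber of the Stein factorization. The integer $(A,G)$
is positive by Lemma~\ref{lemma-hodge}, so $(A,M)\ge n-1$. This proves the
claim.

Thus $a\ge\max(1,\chi-2)\ge\chi/3$. Now \eqref{eq-second} gives
$72a\ge2a+d/2$, that is, $d\le140a$. Hence $(A,L)^2\ge ad>(d/12)^2$, and we
apply \eqref{eq-sum}.
\end{proof}

\begin{lemma}
\label{lemma-key}
We have $24\chi\ge2a+\frac{13}{20}d$.
\end{lemma}

\begin{proof}
Put $\beta:=1-\mu_1-\mu_2\ge0$. We use the following consequence of summation
by parts. If $(x_i)$ and $(y_i)$ are non-increasing and non-negative, and each
partial sum of $(x_i)$ is at most that of $(y_i)$, then
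$\sum x_i^2\le\sum y_i^2$.

\emph{Case $\beta\ge\frac3{14}$.}
The partial sums of $(\mu_i^+)$ are at most $\frac12$, $\frac{11}{14}$,
$\frac{11}{12}$. Hence
\[
\sigma\le\Bigl(\frac12\Bigr)^2+\Bigl(\frac27\Bigr)^2+\Bigl(\frac{11}{84}\Bigr)^2
=\frac{2461}{7056}<\frac7{20},
\]
and the assertion follows from \eqref{eq-second}.

\emph{Case $\beta<\frac3{14}$.}
Then $\mu_2>\frac27>\beta\ge\mu_3$, so the filtration has a term $\FFF$ of rank
two. Let $F\subset Y$ be the image of a general leaf, and let $k=(F,L)$. From
$(\frac12-\mu_1)(\frac12-\mu_2)\ge0$ and Lemma~\ref{lemma-jets} we get
\[
\beta\ge\frac12-2\mu_1\mu_2\ge\frac12-\frac2k .
\]
Hence $k\le6$.

Since $F$ moves, $q(F)$ is a non-negative integer, and $q(F)\le k^2/d\le1$. If
$q(F)=1$, then $k=6$, $d=36$, $\chi=1$ and $\beta\ge\frac16$. As above,
$\sigma\le\frac14+\frac19+\frac1{144}=\frac{53}{144}$. Then \eqref{eq-second}
gives $24\ge2+\frac{91}4$, which is false. So $q(F)=0$.

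The number $(A,F)=(K_Y+L+F)\cdot L\cdot F$ is even by Riemann--Roch and
positive by Lemma~\ref{lemma-hodge}. Therefore
\[
e:=(A,F)/k\ge\tfrac13 .
\]
The differential of $p\colon\tilde Y\to B$ shows that
\begin{equation}
\label{eq-xi3}
\xi_3\ \text{ is the image on $Y$ of }\ -p^*K_B-R,
\end{equation}
where $R$ is effective and supported in fibers of $p$. The components $G$ of
the image of a fiber satisfy $(G,F)\ge0$, and a positive combination of these
numbers equals $q(F)=0$. Hence $(\xi_3,F)=0$ and $q(\xi_3)\le0$.

The class $P:=L-\xi_1-\xi_2$ is pseudo-effective by Theorem~\ref{th-CP}(ii),
and equals $A+\xi_3$ modulo the kernel of the form. We have $(P,L)=\beta d$ and
$(P-eL,F)=0$, so $q(P-eL)\le0$. Since $e\ge\frac13>\beta$, this gives
\[
q(P)\le(2e\beta-e^2)d\le\theta d,\qquad\text{where}\quad
\theta:=\tfrac23\beta-\tfrac19 .
\]
On the other hand, $a-q(\xi_3)=2(A,P)-q(P)\ge-q(P)$. Thus
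\begin{equation}
\label{eq-a}
a-q(\xi_3)\ge\max(0,-\theta)\,d .
\end{equation}
Further, $0\le\mu_1-\mu_2=2\mu_1-1+\beta\le\beta$, so
$q(\xi_1-\xi_2)\le\beta^2d$. Hence
\begin{equation}
\label{eq-b}
q(\xi_1)+q(\xi_2)=\tfrac12q(L-P)+\tfrac12q(\xi_1-\xi_2)
\le\tfrac12\bigl((1-\beta)^2+\theta\bigr)d .
\end{equation}
Substituting \eqref{eq-a} and \eqref{eq-b} in \eqref{eq-first}, we obtain
$24\chi\ge2a+(1-s)d$, where
\[
s=\tfrac12(1-\beta)^2+\tfrac12\theta+\min(0,\theta)=
\begin{cases}
\frac13+\frac12\beta^2&\text{if }0\le\beta\le\frac16,\\[2pt]
\frac49-\frac23\beta+\frac12\beta^2&\text{if }\frac16\le\beta<\frac3{14}.
\end{cases}
\]
The maximum of $s$ is attained at $\beta=\frac16$ and equals
$\frac{25}{72}<\frac7{20}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-surface}]
By Lemmas~\ref{lemma-noether} and~\ref{lemma-key},
$\frac{70}3\chi\ge\frac{13}{20}d$. Thus $d\le\frac{1400}{39}\chi<36\chi$,
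contrary to our assumption.
\end{proof}

\section{Case: $\dim Z=3$}

\begin{proposition}
\label{prop-big}
If $\dim Z=3$, then $d<36\chi$.
\end{proposition}

\begin{proof}
Suppose that $d\ge36\chi$. By Corollaries~\ref{cor-half} and~\ref{cor-excess},
$\mu_1\ge\sigma>\frac13$. Let $\FFF$ be the first term of the filtration. By
\eqref{eq-sum} its rank is less than three. Recall that $K_{\tilde F}+L$ is
big. If the rank were one, the leaves would be rational curves of degree
$k\ge3$, contrary to Lemma~\ref{lemma-jets}. So $\FFF$ has rank two,
$\mu_1=\mu_2$, and $\tilde F$ is a rational surface.

Let $t>0$ be such that $K_{\tilde F}+tL$ is not pseudo-effective. The minimal
model program for this divisor contracts $(-1)$-curves. It ends with a smooth
surface $F'$ and a curve $\ell$, either a fiber of a ruling or a line on
$F'=\PP^2$, such that
\[
(K_{F'}+tL')\cdot\ell<0<(K_{F'}+L')\cdot\ell .
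\]
Here $L'$ is the image of $L$. Thus
\[
t<\frac{-K_{F'}\cdot\ell}{L'\cdot\ell}<1,
\]
where the numerator is $2$ or $3$ and the denominator is an integer.

This is impossible for $t=\frac34$. So $K_{\tilde F}+\frac34L$ is
pseudo-effective, and $\mu_1\le\frac38$ by Theorem~\ref{th-CP}(ii). By the same
theorem $K_{\tilde F}+\frac23L$ is not pseudo-effective, because
$2\mu_1>\frac23$. Taking $t=\frac23$, we find $F'=\PP^2$ and $L'=\OOO(4)$. Hence
$k=L^2\cdot\tilde F\le16$.

Since $\mu_3\le1-2\mu_1$ and $\frac13<\mu_1\le\frac38$, we have
\[
\sigma\le2\mu_1^2+(1-2\mu_1)^2\le\frac{11}{32}=\frac13+\frac1{96}.
\]
By Corollary~\ref{cor-excess}, $d\ge192$. Formula \eqref{eq-xi3} holds here as
well and gives $\mu_3d\le2k\le32$. So $\mu_3\le\frac16$ and
$\sigma\le\frac9{32}+\frac1{36}<\frac13$, a contradiction.
\end{proof}

All four values of $\dim Z$ have now been treated, and Theorem~\ref{th-main}
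follows.

\end{document}
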